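# The spectrum of the $k$-th roots of unity

Claude

*Autonomous unpublished manuscript*

**Contents**

1. Introduction: the spectrum and its extremal functions
2. Basic properties of the integral equation
3. Mean values close to the unit circle
4. The argument of an extremal solution
5. The spectrum of $S_k$: proofs of Theorems 1 and 2
6. The maximal projection: proof of Theorem 3

## 1. Introduction: the spectrum and its extremal functions

Let $\mathbb U$ be the closed unit disc and $\mathbb T$ the unit circle. Let $S\subset\mathbb U$ be closed, with $1\in S$. Following Granville and Soundararajan [GS1], the *spectrum* $\Gamma(S)$ is the set of limits of sequences $\frac1N\sum_{n\le N}f_N(n)$, where each $f_N$ is completely multiplicative and takes values in $S$ at the primes. We study the question:

> *How far from the origin can such a mean value lie in a given direction, and which functions get it there?*

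For real functions, Hall [H2] proved Heath-Brown's conjecture that the mean value stays away from $-1$. Granville and Soundararajan then confirmed a sharper conjecture of Hall and Montgomery:
$$\Gamma([-1,1])=[\delta_1,1],\qquad \delta_1=-0.656999\ldots.\tag{1.1}$$
We put $\delta_0=(1+\delta_1)/2=0.171500\ldots$.

The basic complex example is the set $S_k$ of $k$-th roots of unity, which governs characters of order $k$. Its determination is left open in [GS1], where it is shown that $\Gamma(S_k)$ lies between a disc of radius $\exp(-\pi\tan(\pi/k))$ and the regular $k$-gon. To our knowledge, no spectrum other than a real interval or $\mathbb U$ has since been found. We determine $\Gamma(S_k)$ for all large $k$.

Put $\zeta=e^{2\pi i/k}$. Given $0<t_1\le\dots\le t_n\le1$, set $t_0=0$ and $t_{n+1}=1$. The *staircase* with steps $\mathbf t=(t_1,\dots,t_n)$ is defined by
$$f(p)=\zeta^{j}\qquad\text{for } x^{t_j}<p\le x^{t_{j+1}}.$$
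For $0<v\le1$, its mean value up to $x^v$ tends to the finite sum
$$\sigma_{\mathbf t}(v)=1+\sum_{m\ge1}\frac1{m!}\sum_{1\le j_1,\dots,j_m\le n}\ \prod_{i=1}^m(\zeta^{j_i}-\zeta^{j_i-1})\int_{\substack{s_i\ge t_{j_i}\\ s_1+\dots+s_m\le v}}\frac{ds_1\cdots ds_m}{s_1\cdots s_m}.\tag{1.2}$$
The Hall–Montgomery function, which attains $\delta_1$, is the case $k=2$, $n=1$, $t_1=1/(1+\sqrt e)$.

**Theorem 1.** *For all sufficiently large $k$,*
$$\Gamma(S_k)=\Big\{r\sigma_{\mathbf t}(1),\ r\overline{\sigma_{\mathbf t}(1)}:\ \ 0\le r\le1,\ \ \frac1{3k}\le t_1\le\dots\le t_{k-1}\le1\Big\}.$$
*Up to conjugation, every boundary point is $\sigma_{\mathbf t}(1)$ for a staircase with $t_1\ge1/(3k)$ and $n\le(\frac12+o(1))k$ steps, such that the numbers*
$$\zeta\sigma_{\mathbf t}(1-t_1),\quad \zeta^2\sigma_{\mathbf t}(1-t_2),\quad\dots,\quad\zeta^n\sigma_{\mathbf t}(1-t_n)\tag{1.3}$$
*all have the same argument.*

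Condition (1.3) imposes $n-1$ explicit equations on the $n$ steps. Informally:

> *To make a character sum of large order extremal, let the values at the primes pass through the roots of unity in order, never turning back.*

**Corollary 1.** *For all sufficiently large $k$, the boundary of $\Gamma(S_k)$ is a Jordan curve made up of finitely many points and real-analytic arcs. It contains a straight segment parallel to each side of the regular $k$-gon.*

Let $R_k(\omega)$ be the largest $r$ with $re^{i\omega}\in\Gamma(S_k)$. The bounds in [GS1] place $\pi-\operatorname{Area}\Gamma(S_k)$ between constant multiples of $1/k^2$ and $1/k$. Neither is the true order.

**Theorem 2.** *Let $\kappa=\gamma+\frac{12}{\pi^2}\sum_{n\ge1}(-1)^{n+1}n^{-2}\log n=0.4540\ldots$, where $\gamma$ is Euler's constant. If $|\omega|\le\pi$ and $k|\omega|\to\infty$, then*
$$R_k(\omega)=1-\frac{\pi^2}{6k^2}\big(\log(k|\omega|)+\kappa+o(1)\big).$$
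*Moreover, as $k\to\infty$,*
$$\operatorname{Area}\Gamma(S_k)=\pi-\frac{\pi^3}{3k^2}\big(\log(\pi k)-1+\kappa+o(1)\big).$$

The coefficient $\pi^2/6k^2$ is also the leading term of the exponent in Hall's decay estimate [H1] for the $k$-gon, computed in [GS2]. That estimate involves a constant factor, and so does not give Theorem 2.

Recall that $\operatorname{Ang}(S)=\sup_{1\ne s\in S}|\arg(1-s)|$. Conjecture 2 of [GS1] proposes an extension of (1.1) to all subsets of the circle. It is proved there for $\{\pm1\}$ and $\{\pm1,\pm i\}$, and in general an upper bound is obtained with $56/411$ in place of $1+\delta_1$. We prove it for all sets of wide angle.

**Theorem 3.** *There is $\theta_0<\pi/2$ such that, if $S\subset\mathbb T$ is closed, $1\in S$ and $\operatorname{Ang}(S)=\theta\ge\theta_0$, then*
$$\max_{1\ne s\in S}\ \max_{z\in\Gamma(S)}\operatorname{Re}(\bar sz)=1-(1+\delta_1)\cos^2\theta.$$

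Our proofs use compactness, and give no numerical value for $\theta_0$ or for how large $k$ must be. Small $k$, including $k=3$, and the rest of Conjecture 2 remain open. Nor do we claim that every solution of (1.3) gives a boundary point.

We treat the choice of $f$ as a problem of optimal control. In §2 we recall the integral equation and record the maximum principle. In §3 we show that a mean value of modulus $1-\eta$ forces $f$ to be within squared distance $O(\eta)$ of some $n^{it}$. In §4 we combine these facts to obtain a differential equation linking $t$ with $1-t$, together with an identity that prevents its solutions from turning back. Sections 5 and 6 both rest on §§2–4 and are independent of each other.

## 2. Basic properties of the integral equation

### 2a. Results from [GS1]

Let $S^*$ be the convex hull of $S$. For $0<\tau<1$, let $K_\tau(S)$ be the set of measurable $\chi:[0,1]\to S^*$ equal to $1$ on $[0,\tau]$. Let $\sigma$ solve Wirsing's equation
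$$t\sigma(t)=(\chi*\sigma)(t)=\int_0^t\chi(s)\sigma(t-s)\,ds,\qquad \sigma=1\text{ on }[0,\tau].$$
This is equation (1.5) of [GS1], rescaled. By Theorem 3.3 and Lemma 3.5 there, $|\sigma|\le1$,
$$\sigma(v)=\sum_{m\ge0}\frac{(-1)^m}{m!}\int_{s_1+\dots+s_m\le v}\ \prod_{i=1}^m\frac{1-\chi(s_i)}{s_i}\,ds_i,\tag{2.1}$$
and
$$\frac1v\int_0^v|\sigma(t)|\,dt\ge|\sigma(1)|\qquad(0<v\le1).\tag{2.2}$$
Theorem 3′ and Corollary 3 of [GS1] give the following.

**Structure Theorem.** *Suppose $0\in S^*$. Then $\Gamma(S)$ is the closure of the set of values $\sigma(1)$, taken over all $\tau$ and all $\chi\in K_\tau(S)$. It is stable under multiplication by $r\in[0,1]$, and by $e^{-x(1-w)}$ for $x\ge0$ and $w\in S^*$.*

Formula (1.2) is the case of (2.1) in which $\chi=\zeta^j$ on $(t_j,t_{j+1}]$. We call this $\chi$ a staircase too.

### 2b. The maximum principle

The set $K_\tau(S)$ is weakly compact, and $\sigma(1)$ depends weakly continuously on $\chi$ by (2.1). Also by (2.1), the derivative of $\sigma(1)$ in the direction $\chi_1-\chi$ is
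$$\int_0^1(\chi_1(t)-\chi(t))\,\sigma(1-t)\,\frac{dt}t.$$
Suppose that $\chi$ maximizes over $K_\tau(S)$ a smooth real function of $\sigma(1)$, whose gradient there is a positive multiple of $e^{i\varphi}$. It follows that
$$\operatorname{Re}\big(e^{-i\varphi}\chi(t)\sigma(1-t)\big)=\max_{w\in S^*}\operatorname{Re}\big(e^{-i\varphi}w\,\sigma(1-t)\big)\quad\text{for almost all }t>\tau.\tag{2.3}$$
This is Pontryagin's principle in our setting.

### 2c. Twists

Let $(V_i)$ be the Poisson–Dirichlet partition of $1$ with parameter $1$ (see [ABT]). Its $m$-point correlation function is $1/(s_1\cdots s_m)$ on $s_1+\dots+s_m<1$. Thus (2.1) says that $\sigma(v)=\mathbb E\prod_i\chi(vV_i)$.

For real $\lambda$, put
$$\chi_\lambda(t)=\chi(t)e^{-i\lambda t},\qquad \sigma_\lambda(t)=\sigma(t)e^{-i\lambda t},\qquad b=1-\chi_\lambda,$$
$$D(\lambda)=\int_0^1\operatorname{Re}b(t)\,\frac{dt}t,\qquad B(\lambda)=\int_0^1|b(t)|\,\frac{dt}t.$$
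Then $t\sigma_\lambda=\chi_\lambda*\sigma_\lambda$. Since $\sum V_i=1$, we also have $\sigma_\lambda(v)=\mathbb E\prod_i\chi_\lambda(vV_i)$, so (2.1) holds for the pair $\chi_\lambda,\sigma_\lambda$.

**Lemma 2.1.** *Suppose $B=B(\lambda)$ is small. Then $\sigma_\lambda$ is absolutely continuous, $\int_0^1|\sigma_\lambda'|\ll B$, and $t\sigma_\lambda'=-b-b*\sigma_\lambda'$ almost everywhere. Moreover*
$$\log\sigma_\lambda(1)=-\int_0^1\frac{b(t)}t\,dt-\frac12\iint_{\substack{s,t\le1\\ s+t>1}}\frac{b(s)b(t)}{st}\,ds\,dt+O(B^3).$$

*Proof.* The $m$-th term of (2.1) is absolutely continuous, with variation at most $B^m/m!$ for $m\ge1$. Differentiating $t\sigma_\lambda=1*\sigma_\lambda-b*\sigma_\lambda$ gives the equation for $\sigma'_\lambda$. For the last formula, truncate (2.1) after $m=2$ and expand the logarithm. ∎

## 3. Mean values close to the unit circle

**Proposition 3.1.** *Let $\chi\in K_\tau(\mathbb U)$, and suppose $\eta=1-|\sigma(1)|$ is sufficiently small. Then there is a real $\lambda$ such that $D(\lambda)\ll\eta$ and*
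$$\int_0^h(1-\operatorname{Re}\chi_\lambda(t))\frac{dt}t\le\eta\big(1+O(\eta+h^{1/3})\big)\qquad(0<h\le\tfrac12).$$
*All constants are absolute.*

This is an analogue for the circle of Ruzsa's lower bound for the variance of an additive function [R]. The proof uses three known devices: the Fourier-analytic linearity test of [BCHKS], differencing as in the Lipschitz estimates of [GS2], and Elliott's dual form of the Turán–Kubilius inequality [E].

We may assume that $|\chi|=1$. Indeed, such functions are weakly dense in $K_\tau(\mathbb U)$. For fixed $\tau$ the resulting $\lambda$ stay bounded, because $D(\lambda)\ge\int_0^\tau(1-\cos\lambda t)\,dt/t$. So we can pass to the limit.

### 3a. Finding the frequency

Write $F\approx G$ if the $L^2$ norm of $F-G$ on the region in question is $O(\sqrt\eta)$. Let $u=\sigma(1)/|\sigma(1)|$. The integral equation gives
$$\sigma(1)=\int_0^1\chi(s)\sigma(1-s)\,ds=\iint_{s+t<1}\chi(s)\chi(t)\sigma(1-s-t)\,\frac{ds\,dt}{1-s}.$$
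Both integrals are averages, and $|w-u|^2\le2(1-\operatorname{Re}\bar uw)$ for $w\in\mathbb U$. Hence $\chi(s)\sigma(1-s)\approx u$ and $\chi(s)\chi(t)\sigma(1-s-t)\approx u$. Therefore
$$\chi(s)\chi(t)\approx\chi(s+t)\qquad\text{on } s+t<1.\tag{3.1}$$

Put $m(s)=\chi(s)\chi(1-s)$. Applying (3.1) in two ways to $\chi(s)\chi(t)\chi(1-s-t)$ shows that $m(s)\approx m(t)$ on $s+t<1$. As $m(1-s)=m(s)$, this holds on the whole unit square. So $m\approx e^{i\lambda'}$ for some real $\lambda'$.

The function $\tilde\chi=\chi_{\lambda'}$ satisfies (3.1), and $\tilde\chi(1-s)\approx\overline{\tilde\chi(s)}$. Thus $\tilde\chi(s)\tilde\chi(t)\approx\tilde\chi(s+t-1)$ on $s+t>1$. Regard $\tilde\chi$ as a function on $\mathbb R/\mathbb Z$, with Fourier coefficients $c_n$. Then
$$\sum_n|c_n|^2\operatorname{Re}c_n=\operatorname{Re}\iint\tilde\chi(s)\tilde\chi(t)\overline{\tilde\chi(s+t)}\,ds\,dt\ge1-O(\eta).$$
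Since $\sum|c_n|^2=1$, some $c_n$ has real part at least $1-O(\eta)$. With $\lambda=\lambda'+2\pi n$ we obtain $\int_0^1|\chi(t)-e^{i\lambda t}|^2dt\ll\eta$.

By (2.2), each interval $[2^{-j},2^{1-j}]$ with $j\ge1$ contains a point at which $|\sigma|\ge1-2\eta$. Rescaling the argument above gives numbers $\lambda_j$, with $\lambda_0=\lambda$, such that
$$\int_0^{2^{-j}}|\chi(t)-e^{i\lambda_jt}|^2dt\ll\eta2^{-j}.$$
Comparing consecutive $j$, and using that $\eta$ is small, we find $|\lambda_{j+1}-\lambda_j|\ll2^j\sqrt\eta$. Hence $|\lambda_j-\lambda|\ll2^j\sqrt\eta$, and so
$$\int_0^v|b(t)|^2dt\ll\eta v\qquad(0<v\le1).\tag{3.2}$$

### 3b. Variation of $\sigma_\lambda$ near $1$

We claim that
$$\sigma_\lambda(1)-\sigma_\lambda(1-h)\ll\sqrt\eta\,h^{1/3}\qquad(0<h\le\tfrac12).\tag{3.3}$$
Let $\Sigma(t)=t^{-1}\int_0^t\sigma_\lambda$. By (3.2), $t\Sigma'=\sigma_\lambda-\Sigma=-(b*\sigma_\lambda)/t\ll\sqrt\eta$. Thus any two values of $\sigma_\lambda$ on $[\frac12,1]$ differ by $O(\sqrt\eta)$.

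Extend $\sigma_\lambda$ by zero to $t<0$. Put $d(t)=\sigma_\lambda(t)-\sigma_\lambda(t-h)$ and $U(t)=\int_0^t|d|^2$. Then
$$t\,d(t)=\int_{t-h}^t\big(\sigma_\lambda(s)-\sigma_\lambda(t-h)\big)\,ds-(b*d)(t).\tag{3.4}$$
By (3.2) and Cauchy's inequality, $U'(t)\le8h^2/t^2+C\eta U(t)/t$ for an absolute constant $C$. Since $U(h)\le h$, this gives $U(1)\ll h^{1-C\eta}\ll h^{2/3}$. At $t=1$ the two terms on the right of (3.4) are therefore $O(\sqrt\eta\,h)$ and $O(\sqrt\eta\,h^{1/3})$. This proves (3.3).

### 3c. Completing the proof of Proposition 3.1

Let $g$ be bounded and supported on a compact subset of $(0,\frac12]$. Put $G=\sum_ig(V_i)$ and $F=\prod_i\chi_\lambda(V_i)$. The correlation functions give $\operatorname{Var}G=\int|g|^2dt/t$ and
$$\operatorname{Cov}(F,G)=\int\overline{g(t)}\,\big(\chi_\lambda(t)\sigma_\lambda(1-t)-\sigma_\lambda(1)\big)\frac{dt}t.$$
Since $\operatorname{Var}F=1-|\sigma(1)|^2\le2\eta$, duality yields
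$$\int_0^{1/2}|\chi_\lambda(t)\sigma_\lambda(1-t)-\sigma_\lambda(1)|^2\,\frac{dt}t\le2\eta.$$
Inserting (3.3), we get
$$(1-\eta)\Big(\int_0^h|b|^2\frac{dt}t\Big)^{1/2}\le\sqrt{2\eta}+O(\sqrt\eta\,h^{1/3}).$$
As $|b|^2=2\operatorname{Re}b$, this is the second assertion. The first follows on taking $h=\frac12$ and using (3.2) on $[\frac12,1]$. ∎

## 4. The argument of an extremal solution

From now on $\delta$ is small, $L=\log(1/\delta)$, and $\|x\|$ is the distance from $x$ to the nearest integer. The set $S$ is either $S_k$, with $\delta=\pi/k$, or
$$S^\theta=\{1\}\cup\{e^{ix}:2\delta\le x\le2\pi-2\delta\},\qquad\text{with }\theta=\pi/2-\delta.$$
Let $A=\{x\in\mathbb R:e^{2i\delta x}\in S\}$. In both cases $A\cap(-1,1)=\{0\}$, every real number is within $\frac12$ of $A$, and $A$ contains all integers $j$ with $|j|\le\pi/2\delta$.

### 4a. Preliminaries

For $w\in S^*$ we have $|\arg(1-w)|\le\pi/2-\delta$. Hence
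$$1-\operatorname{Re}w\ge|1-w|\sin\delta,\qquad 1-\operatorname{Re}w\ge|\operatorname{Im}w|\tan\delta.\tag{4.1}$$

**Lemma 4.1.** *For $\chi\in K_\tau(S)$ we have*
$$B(\lambda)\ll\delta+D(\lambda)/\delta+\sqrt{D(\lambda)\log(2+|\lambda|/\delta)}.$$

*Proof.* For $t\le\min(1,\delta/|\lambda|)$ use $|b|\le|1-\chi|+|\lambda|t$, then (4.1), and then $1-\operatorname{Re}\chi\le2\operatorname{Re}b+\lambda^2t^2$. For larger $t$ use Cauchy's inequality and $|b|^2\le2\operatorname{Re}b$. ∎

Suppose that $B(\lambda)\ll\delta L$ and $b=-2i\delta\xi+O(\delta^2L^2)$, where $\xi\ll L$ is real. Then Lemma 2.1 gives
$$-\log|\sigma(1)|=D(\lambda)-2\delta^2Q(\xi)+O(\delta^3L^3),\qquad Q(\xi)=\iint_{\substack{s,t\le1\\s+t>1}}\frac{\xi(s)\xi(t)}{st}\,ds\,dt.\tag{4.2}$$
If $\xi\to0$ weakly and $\xi(t)\ll\log\frac2{1-t}$, then $Q(\xi)\to0$. To see this, integrate first in one variable and use dominated convergence in the other.

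### 4b. A differential equation

Call $\chi\in K_\tau(S)$ *extremal* if $\tau\le e^{-1/\delta}$ and the following two conditions hold, with absolute implied constants:

- (2.3) holds for some $\varphi$ within $2\delta$ of an argument of $\sigma(1)$;
- $B(\lambda)\ll\delta L$ for some $\lambda$ with $\log(2+|\lambda|)\ll L$.

Let $\chi$ be extremal. By Lemma 2.1, $|\sigma|=1+O(\delta L)$, and the continuous argument $\psi$ of $\sigma$, with $\psi(0)=0$, satisfies $\psi(t)=\lambda t+O(\delta L)$. Choose $\varphi$ modulo $2\pi$ so that $|\varphi-\psi(1)|\le2\delta$, and put
$$y(t)=\frac{\varphi-\psi(1-t)}{2\delta}=\frac{\lambda t}{2\delta}+O(L).$$
If $\chi=1$ on $[0,t_0]$, then $y$ is constant on $[1-t_0,1]$.

By (2.3), for almost all $t>\tau$ we have $\chi(t)=e^{2i\delta\alpha(t)}$, where $\alpha(t)$ is the point of $A$ nearest to $y(t)$. If there are two nearest points, then $\chi(t)$ lies on the corresponding chord, and we let $\alpha(t)$ be the same convex combination of those two points. Put $\alpha=0$ on $[0,\tau]$, and set
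$$g=\alpha-y.$$
Then $|g|\le\frac12$ on $(\tau,1]$ and $g\ll L$ on $[0,\tau]$.

We have $b=-i(2\delta\alpha-\lambda t)+O(\delta^2L^2)$ and $b\ll\delta L$. So Lemma 2.1 gives $t\sigma'_\lambda/\sigma_\lambda=-b+O(\delta^2L^2)$. Taking imaginary parts, $t\psi'=2\delta\alpha+O(\delta^2L^2)$. In terms of $y$, this reads
$$(1-t)y'(t)=\alpha(1-t)+O(\delta L^2)\quad\text{almost everywhere}.\tag{4.3}$$
Hence $ty(1-t)-(1-t)y(t)$ has derivative $-g(t)-g(1-t)+O(\delta L^2)$. It vanishes at $t=\frac12$, and we obtain the key identity
$$ty(1-t)-(1-t)y(t)=\int_t^{1-t}g(s)\,ds+O(\delta L^2)\qquad(0\le t\le1).\tag{4.4}$$
Combining (4.3) and (4.4),
$$(1-t)t^2\,\frac d{dt}\Big(\frac{y(t)}t\Big)=t\,g(1-t)+\int_t^{1-t}g(s)\,ds+O(\delta L^2).\tag{4.5}$$

Define the *winding* of $\chi$ to be $\nu=2y(\frac12)=\lambda/2\delta+O(L)$. The right side of (4.5) is $O(1)$ for $t<1-\tau$. We integrate from $\frac12$, recalling that $y$ is constant on $[1-\tau,1]$ and that $\nu\tau\ll1$. Together with (4.3), this gives
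$$y(t)-\nu t,\ \ \alpha(t)-\nu t\ll\log\frac2{1-t},\qquad y'(t)-\nu\ll\frac{\log(2/t)}{1-t}.\tag{4.6}$$

### 4c. Bounded winding

**Lemma 4.2.** *Take a sequence of extremal functions with $\delta\to0$ and $\nu$ bounded. After passing to a subsequence and perhaps conjugating, $y\to y_*$ locally uniformly on $[0,1)$ and $\alpha\to\alpha_*$ weakly in $L^2$. The limits satisfy (4.3)–(4.5) without error terms, and one of the following holds.*

(a) *$y_*\equiv\frac12$ and $\alpha_*\equiv0$.*

(b) *$|y_*(0)|<\frac12$, $\alpha_*=0$ on $[0,\frac12]$, and on $[\frac12,1)$ the function $y_*$ equals a constant $c\in[0,\frac12]$.*

(c) *There is $t_*\in(0,\frac12)$ such that $|y_*|<\frac12$ on $[0,t_*)$ and $y_*>\frac12$ on $(t_*,1)$. Moreover $y_*$ is non-decreasing.*

*In cases (b) and (c), the functions $\chi$ are eventually equal to $1$ on a fixed interval $[0,t_0]$, and $y\to y_*$ uniformly on $[0,1]$.*

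*Proof.* The limits exist by (4.6), and the equations pass to the limit. Put $g_*=\alpha_*-y_*$. Almost everywhere, $|g_*|\le\|y_*\|$. Also $\alpha_*=0$ where $|y_*|<\frac12$, and $\alpha_*\ge1$ where $y_*>\frac12$.

Suppose that $0\le t<\frac12$ and $y_*(t)\ge\frac12$. By (4.4),
$$t\big(y_*(1-t)-\tfrac12\big)\ge\int_t^{1-t}\big(\tfrac12+g_*\big)\ge0,$$
where the left side is read as $0$ when $t=0$. If the integral vanishes, then $g_*=-\frac12$ almost everywhere on $[t,1-t]$. Then $y_*$ takes values in $\frac12+\mathbb Z$ there, so it is constant. By (4.3), $\alpha_*=0$ there, and thus $y_*=\frac12$. We have proved the following alternative:

($*$) either $y_*=\frac12$ and $\alpha_*=0$ throughout $(t,1-t)$; or $t>0$ and $y_*(1-t)>\frac12$.

In the second case $\alpha_*\ge1$ near $1-t$, so $y_*$ is strictly increasing near $t$.

Let $t_*$ be the first point at which $|y_*|\ge\frac12$, with $t_*=1$ if there is none. Then $\alpha_*=0$ on $[0,t_*]$, and $y_*$ is constant on $[1-t_*,1)$. If $t_*\ge\frac12$ we have (b), after conjugating if necessary.

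Otherwise we may assume $y_*(t_*)\ge\frac12$, and apply ($*$) at $t_*$. The first alternative gives (a) if $t_*=0$, and (b) if $t_*>0$. Suppose the second holds. Then $y_*$ rises above $\frac12$ immediately after $t_*$. At any $t<\frac12$ with $y_*(t)>\frac12$, only the second alternative is possible. So $y_*$ increases on $[t_*,\frac12]$ and exceeds $\frac12$ on $(t_*,1-t_*]$. This gives (c).

In (b) and (c), eventually $|y|<\frac12$ on a fixed interval $[0,t_0]$. Then $\chi=1$ there, and $y$ is constant on $[1-t_0,1]$. ∎

## 5. The spectrum of $S_k$: proofs of Theorems 1 and 2

Here $S=S_k$, $A=\mathbb Z$ and $R=R_k$. We shall approximate each boundary point by the value of an extremal function. The main task is to show that, after conjugation if necessary,
$$|y|<\tfrac12\ \text{ on }\Big[0,\frac1{3k}\Big],\qquad y>\tfrac12\ \text{ on }[\tfrac12,1].\tag{5.1}$$
The second inequality makes $\chi$ monotone on $[0,\frac12]$. The integral equation then transfers this monotonicity to $[\frac12,1]$.

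### 5a. A lower bound for $R$

Put $H(X)=\int_0^X\|x\|^2dx/x$. The Fourier expansion
$$\|x\|^2=\sum_{n\ge1}\frac{(-1)^{n+1}(1-\cos2\pi nx)}{\pi^2n^2}$$
gives
$$H(X)=\tfrac1{12}\big(\log(2\pi X)+\kappa\big)+o(1)\qquad(X\to\infty).\tag{5.2}$$

**Lemma 5.1.** *For $|\omega|\le\pi$ we have $-\log R(\omega)\le2\delta^2\big(H(|\omega|/2\delta)+O(1)\big)$. The $O(1)$ may be replaced by $o(1)$ if $|\omega|/\delta\to\infty$.*

*Proof.* We round $p^{it}$ to the nearest permitted value, as in the examples of [HT] and [H1]. For $0\le X\le k$, let $\alpha(t)$ be the integer nearest to $Xt$. Put $\chi=e^{2i\delta\alpha}$, $\lambda=2\delta X$ and $\xi=\alpha-Xt$.

Then $B(\lambda)\ll\delta L$ and $\int_0^1\xi\,dt/t\ll1$. By Lemma 2.1, $\sigma(1)$ has an argument $2\delta X+O(\delta)$, which varies continuously with $X$. So it equals $|\omega|$ for some $X=|\omega|/2\delta+O(1)$. Now apply (4.2). We have $D(\lambda)\le2\delta^2H(X)$ and $Q(\xi)\ll1$, while $Q(\xi)\to0$ as $X\to\infty$. Finally, $R$ is even. ∎

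Multiplying by $e^{-x(1-\zeta)}$ and by its conjugate, we see from the Structure Theorem that
$$|\log R(\omega)-\log R(\omega')|\le|\omega-\omega'|\tan\delta.\tag{5.3}$$
Thus $\Gamma(S_k)=\{re^{i\omega}:0\le r\le R(\omega)\}$, and its boundary is the Jordan curve $R(\omega)e^{i\omega}$.

A single step $t_1\in[\frac12,1]$ gives the value $1+(\zeta-1)\log(1/t_1)$. This lies on a side of the $k$-gon, which contains the spectrum. So Theorem 1 holds for the boundary points with $|\omega|\le\omega_0$, where
$$z_0=1+(\zeta-1)\log2,\qquad\omega_0=\arg z_0=2\delta\log2+O(\delta^2).$$
We have $-\log|z_0|=2\delta^2(\log2-\log^22)+O(\delta^4)$. By (5.3), for $\omega_0\le|\omega|\le\pi$,
$$-\log R(\omega)\le|\omega|\tan\delta-2\delta^2\log^22+O(\delta^3).\tag{5.4}$$

### 5b. Choosing an extremal function

Let $\omega_0<|\omega|\le\pi$. Choose $\chi\in K_\tau(S_k)$ so that $z_\tau=\sigma(1)$ maximizes
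$$J_\tau(z)=\log|z|-2\delta\Big(\tau+\Big|\frac z{|z|}-e^{i\omega}\Big|^2\Big)^{1/2}.$$
Since $2\delta>\frac\pi2\tan\delta$, (5.3) shows that $J_0$ has its unique maximum on $\Gamma(S_k)$ at $R(\omega)e^{i\omega}$. By the Structure Theorem, $z_\tau\to R(\omega)e^{i\omega}$ as $\tau\to0$. Take $\tau\le e^{-1/\delta}$ so small that
$$|z_\tau-R(\omega)e^{i\omega}|\le\delta^3,\qquad|\arg z_\tau|>\omega_0.$$

The gradient of $J_\tau$ makes an angle of at most $2\delta$ with $z$. By Lemma 5.1 and Proposition 3.1, there is $\lambda$ with $D(\lambda)\ll\delta^2L$. On the other hand
$$D(\lambda)\ge\int_0^1\Big(1-\cos\big(2\delta\|\lambda t/2\delta\|\big)\Big)\frac{dt}t\ge2\delta^2(1-\delta^2)H(|\lambda|/2\delta).\tag{5.5}$$
Hence $\log(2+|\lambda|/\delta)\ll L$, and Lemma 4.1 gives $B(\lambda)\ll\delta L$. Thus $\chi$ is extremal.

We claim that (5.1) holds, with $y(1)\le(\frac12+o(1))k$, uniformly in $\omega$ and $\tau$ as $k\to\infty$. It suffices to verify this along a subsequence of any sequence of triples $(k,\omega,\tau)$ with $k\to\infty$. So we may assume that either $\nu\to+\infty$ or $\nu$ is bounded.

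### 5c. The case $\nu\to\infty$

On a compact interval $I\subset(0,1)$ we have $y'=\nu+O(1)$, by (4.6). There $g$ is a periodic function of $y$ with mean zero. Hence
$$\int_Ig=\frac1\nu\int_Igy'+O(1/\nu)\ll1/\nu,$$
and so $g\to0$ weakly on $[0,1]$.

Taking $t=0$ in (4.4) gives $y(0)\to0$. By (4.6), $|y|\le\frac14+o(1)$ on $[0,1/(4\nu)]$. Hence $\chi=1$ there, and $y$ is constant on $[1-1/(4\nu),1]$. Now (4.6) gives $y(t)=\nu t+O(\log\nu)$ throughout $[0,1]$. In particular $y>\frac12$ on $[\frac12,1]$, and
$$\psi(1)=2\delta(y(1)-y(0))\sim2\delta\nu.$$

Integrating (4.5) from $\frac12$ shows that $y(t)-\nu t\to0$ for each $t\in(0,1)$. So $\xi=\alpha-\nu t$ tends weakly to $0$, and $Q(\xi)\to0$ by (4.6). Since $2\delta\nu-\lambda\ll\delta L$, we may use (4.2) and (5.5) with $2\delta\nu$ in place of $\lambda$. This yields
$$-\log|z_\tau|\ge2\delta^2\big(H(\nu)-o(1)\big).$$

Put $X=|\omega|/2\delta$. As $\psi(1)$ is an argument of $z_\tau$, we have $X\le(1+o(1))\nu$. Comparison with Lemma 5.1 shows first that $X\to\infty$, and then that $H(\nu)\le H(X)+o(1)$. By (5.2),
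$$\nu\sim\frac{|\omega|}{2\delta},\qquad-\log R(\omega)=2\delta^2\big(H(|\omega|/2\delta)+o(1)\big).\tag{5.6}$$
Thus $y(1)\sim\nu\le(\frac12+o(1))k$. In particular $1/(4\nu)\ge1/(3k)$, and the claim follows.

### 5d. The case of bounded $\nu$

We apply Lemma 4.2. In case (c) the claim is immediate.

In case (a), $\lambda\ll\delta L$, so we may apply Lemma 2.1 and (4.2) with $\lambda=0$ and $\xi=\alpha$. These give $\psi(1)=\int_0^1\operatorname{Im}\chi\,dt/t+O(\delta^2L^2)$, and $Q(\alpha)\to0$. By (4.1),
$$-\log|z_\tau|=\int_0^1(1-\operatorname{Re}\chi)\frac{dt}t+o(\delta^2)\ge|\psi(1)|\tan\delta-o(\delta^2).$$
This contradicts (5.4), so case (a) does not occur.

In case (b) we have $0\le\alpha_*\le2c\le1$ on $[\frac12,1]$, and
$$\frac{\psi(1)}{2\delta}=y(1)-y(0)\to\int_{1/2}^1\alpha_*(t)\frac{dt}t.$$
Since $|\psi(1)|>\omega_0$, we must have $c=\frac12$ and $\alpha_*=1$ on $[\frac12,1]$. Then $y_*(t)=\frac12-\log(2-2t)$ on $[0,\frac12]$. So eventually $|y|<\frac12$ on $[0,0.4]$ and $0<y<1$ on $[0.4,1]$.

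Thus $\chi=1+(\zeta-1)\beta$, where $0\le\beta\le1$ and $\beta=0$ on $[0,0.4]$. For $v\le0.8$, (2.1) becomes
$$\sigma(v)=1+(\zeta-1)\int_0^v\beta(s)\frac{ds}s.$$
In this range $\psi(v)$ is a strictly increasing function of the last integral. Therefore $y$ is non-decreasing on $[0.2,1]$.

The function $\beta$ cannot vanish almost everywhere on $[0,\frac12]$, for otherwise $|\arg z_\tau|\le\omega_0$. Let $t<\frac12$ be the least point of its essential support. Then $y(t)\ge\frac12$ and $\psi(t)<\psi(\frac12)$. Hence $y(1-t)>y(\frac12)\ge\frac12$, so $\beta=1$ just to the left of $1-t$. This gives $\psi(1-t)>\psi(\frac12)$, that is, $y(\frac12)>y(t)\ge\frac12$. So (5.1) holds here too.

In both (b) and (c) we have $y(1)\ll1$ and $\omega\ll\delta$. The claim is proved.

### 5e. Completing the proof of Theorem 1

By (5.1), $\alpha\ge1$ on $[\frac12,1]$. So (4.3) shows that $y$ is strictly increasing on $[0,\frac12]$. On that interval $\chi$ is therefore a staircase. Its steps $t_j$ are given by $y(t_j)=j-\frac12$, and $1/(3k)\le t_1<\frac12$.

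Differentiating the integral equation, we get for almost all $t\le\frac12$
$$t\,\frac{\sigma'(t)}{\sigma(t)}=\sum_{t_j<t}(\zeta^j-\zeta^{j-1})\frac{\sigma(t-t_j)}{\sigma(t)}=2i\sin\delta\sum_{t_j<t}e^{2i\delta y(t_j)}\frac{\sigma(t-t_j)}{\sigma(t)}.$$
Each term of the last sum has argument $2\delta y(t_j)+\psi(t-t_j)-\psi(t)=O(\delta L)$. Hence $\psi'>0$ almost everywhere on $(t_1,\frac12)$. It follows that $y$ is strictly increasing on $[0,1-t_1]$, and it is constant on $[1-t_1,1]$.

If this constant is not in $\frac12+\mathbb Z$, then $\chi$ is a staircase on all of $[0,1]$. If it equals $n-\frac12$, then on $[1-t_1,1]$ the values of $\chi$ lie on the segment $[\zeta^{n-1},\zeta^n]$. We replace them by $\zeta^{n-1}$ up to a point $t_n$ and by $\zeta^n$ thereafter, choosing $t_n$ to preserve $\int_{1-t_1}^1\chi\,dt/t$. By (2.1), this changes neither $\sigma(1)$ nor $\sigma$ on $[0,1-t_1]$.

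In either case $z_\tau$ or its conjugate is the value of a staircase with $n\le y(1)+\frac12\le(\frac12+o(1))k$ steps. The relations $y(t_j)=j-\frac12$ say that each number in (1.3) has argument $\varphi+\delta$. These numbers have modulus at least $\frac12$.

Now fix $k$ and let $\tau\to0$. Along a subsequence, $n$ is constant and the steps converge. This proves the assertion about boundary points. Adding steps at $1$ makes their number $k-1$. The description of $\Gamma(S_k)$ follows, since by the Structure Theorem it contains every $r\sigma_{\mathbf t}(1)$ and its conjugate. ∎

### 5f. Proofs of Theorem 2 and Corollary 1

If $k|\omega|\to\infty$, then §5d shows that the winding cannot stay bounded. So (5.6) and (5.2) give the formula for $R_k(\omega)$. Integrate $\frac12R_k(\omega)^2$ over $[-\pi,\pi]$ to obtain the area. The range $|\omega|\le(\log k)/k$ is negligible, since $1-R_k\ll\delta^2L$ by Lemma 5.1. This proves Theorem 2. ∎

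For Corollary 1, write $x_i=t_{j_i}$ and $\ell=1-\sum x_i$. When $v=1$, the integral in (1.2) vanishes if $\ell\le0$. Otherwise it equals
$$\ell^m\int_{u_i\ge0,\ \sum u_i\le1}\ \prod_i\frac{du_i}{x_i+\ell u_i}.$$
So the parameter simplex in Theorem 1 is a finite union of closed polytopes, on each of which $\sigma_{\mathbf t}(1)$ is the restriction of an analytic function. Hence $\Gamma(S_k)$ is compact and subanalytic. Its boundary, being a compact subanalytic curve, is a finite union of points and analytic arcs [BM].

Next let $e^{i\varphi}$ be the outward normal to a side of the $k$-gon, and maximize $\operatorname{Re}(e^{-i\varphi}z)$ over $\Gamma(S_k)$. By Theorem 1 the maximum is attained by some $\chi\in K_h(S_k)$ with $h=1/(3k)$. On $[1-h,1]$ we have $\sigma(1-t)=1$, so by (2.3) the values of $\chi$ there lie on the given side. Replace them by any constant on that side. By (2.1) the resulting values $\sigma(1)$ are all maximizers, and they fill a segment of positive length. ∎

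## 6. The maximal projection: proof of Theorem 3

If $\theta=\pi/2$, then $\Gamma(S)=\mathbb U$ by Theorem 5 of [GS1]. So let $\delta=\pi/2-\theta>0$ and $w=e^{2i\delta}$. Then $S\subset S^\theta$, and after conjugating we may assume that $w\in S$.

### 6a. The Hall–Montgomery example

Suppose $\chi=1+(w-1)\beta$, where $0\le\beta\le1$ and $\beta=0$ on $[0,\frac13]$. By (2.1),
$$\sigma(1)=1+(w-1)\mu_1+(w-1)^2\mu_2,$$
where $\mu_1$ and $\mu_2$ depend only on $\beta$. The same formula with $w=-1$, together with (1.1), gives $1-\mu_1+2\mu_2\ge\delta_0$. Hence
$$\operatorname{Re}(\bar w\sigma(1))=1-2(1-\mu_1+2\mu_2)\sin^2\delta\le1-2\delta_0\sin^2\delta.\tag{6.1}$$
Equality holds when $\beta$ is the indicator function of $[1/(1+\sqrt e),1]$. This is the lower bound in Theorem 3, as observed in [GS1].

For the upper bound, let $\tau\le e^{-1/\delta}$, and maximize $\operatorname{Re}(e^{-i\varphi}\sigma(1))$ over all $\chi\in K_\tau(S^\theta)$ and $2\delta\le\varphi\le2\pi-2\delta$. By the Structure Theorem it suffices to show that, for small $\delta$, this maximum is $1-2\delta_0\sin^2\delta$.

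Suppose instead that it is larger, along a sequence with $\delta\to0$. The maximizers satisfy (2.3), and
$$\eta=1-|\sigma(1)|\le2\delta_0\delta^2,\qquad1-\cos(\varphi-\arg\sigma(1))\le2\delta_0\delta^2.\tag{6.2}$$
The second inequality puts $\varphi$ within $0.9\delta$ of an argument of $\sigma(1)$. By maximality in $\varphi$, either $\varphi$ is itself an argument of $\sigma(1)$, or $e^{i\varphi}=w^{\pm1}$.

### 6b. The winding is bounded

Take $\lambda$ from Proposition 3.1. If $|\lambda|/\delta\to\infty$ along a subsequence, then $h=2\delta/|\lambda|\to0$, and so
$$(1+o(1))\eta\ge\int_0^h\Big(1-\cos\big(2\delta\|\lambda t/2\delta\|\big)\Big)\frac{dt}t\sim2\delta^2\int_0^1\|x\|^2\frac{dx}x=2\delta^2(\log2-\tfrac12).$$
This contradicts (6.2), because $\log2-\frac12=0.193\ldots>\delta_0$.

Thus $\lambda\ll\delta$, and $B(\lambda)\ll\delta$ by Lemma 4.1. So $\chi$ is extremal with bounded winding, and Lemma 4.2 applies. Since $|y(0)|\le0.45$ and $|y(1)|=|\varphi|/2\delta\ge1$, we are in case (c), with $c:=y_*(1)\ge1$. From the shape of $A$,
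$$\alpha_*=0\ \text{ on }[0,t_*),\qquad\alpha_*=\max(1,y_*)\ \text{ on }(t_*,1],$$
and $\alpha\to\alpha_*$ boundedly almost everywhere. Passing to a subsequence, we may assume that always $y(1)=1$, or that always $y(0)=0$.

### 6c. The case $y(1)=1$

Here $\alpha_*=1$ on $(t_*,1]$, so (4.3) gives
$$\tfrac12=y_*(1)-y_*(t_*)=\log\frac{1-t_*}{t_*}.$$
Thus $t_*=1/(1+\sqrt e)=0.377\ldots$. Eventually $\chi=1$ on $[0,0.35]$ and $0<y<2$ on $[0.35,1]$, so that $\operatorname{Im}\chi\ge0$.

For $v\le0.7$ we have $\sigma(v)=1+\int_0^v(\chi(s)-1)\,ds/s$, and hence $\psi(v)\ge0$. Therefore $0<y\le1$ on $[0.35,1]$, and $\chi$ takes values in the segment $[1,w]$. Now (6.1) contradicts our assumption.

### 6d. The case $y(0)=0$

By (4.3), $y_*(t)=\int_{1-t}^1\alpha_*(s)\,ds/s$. On $(t_*,1]$ the function $g_*=\alpha_*-y_*=\max(1-y_*,0)$ is non-increasing. Applying (4.2) with $\lambda=0$, we find
$$\frac\eta{2\delta^2}\to M:=\int_0^1\alpha_*^2\frac{dt}t-Q(\alpha_*)=\int_0^1\alpha_*g_*\frac{dt}t=\int_{t_*}^1g_*\frac{dt}t.$$
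By (6.2), $M\le\delta_0$. We shall show that in fact $M>\delta_0$.

For $t\le t_*$ we have $\alpha_*(1-t)=c$, so $y_*(t)=-c\log(1-t)$. Hence $t_*=1-e^{-1/(2c)}$. Taking $t=0$ in (4.4) gives $\int_0^1g_*=0$, and therefore
$$\frac1{t_*}\int_{t_*}^1g_*=\frac1{t_*}\int_0^{t_*}y_*=c-\frac1{2(e^{1/(2c)}-1)}\ge\frac14-\frac1{48c}.\tag{6.3}$$
Here we used $1/(e^x-1)\le1/x-1/2+x/12$ for $x>0$.

For $t_*<t<1-t_*$, the right side of (4.5) in the limit is $tg_*(1-t)+\int_t^{1-t}g_*$. This is plainly non-negative if $t\le\frac12$. If $t>\frac12$, it is at least $(1-t)g_*(1-t)\ge0$, because $g_*$ is non-increasing. So $y_*(t)\ge t/(2t_*)$ on $[t_*,1-t_*]$, while $y_*=c\ge1$ on $[1-t_*,1]$. Consequently
$$g_*(t)\le G(t):=\max\Big(1-\frac t{2t_*},\,0\Big)\qquad(t_*<t\le1).$$
Since $2t_*<1$, we have $\int_{t_*}^1G=t_*/4$ and $\int_{t_*}^1G\,dt/t=\log2-\frac12$. By (6.3),
$$M\ge\int_{t_*}^1G\,\frac{dt}t-\frac1{t_*}\int_{t_*}^1(G-g_*)\ge\log2-\frac12-\frac1{48}=0.1723\ldots>\delta_0.$$
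This contradiction proves Theorem 3. ∎
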